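\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ann}{\operatorname{Ann}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\newcommand{\Maxspec}{\operatorname{MaxSpec}\nolimits}
\newcommand{\HH}{\operatorname{HH}\nolimits}
\newcommand{\Ho}{\operatorname{H}\nolimits}
\newcommand{\V}{\operatorname{V}\nolimits}
\newcommand{\ev}{\operatorname{ev}\nolimits}
\newcommand{\Char}{\operatorname{char}\nolimits}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\La}{\Lambda}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
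\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[The Avrunin-Scott theorem]{The Avrunin-Scott theorem for arbitrary quantum complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define rank varieties over every quantum complete intersection, with no condition on the exponents, the commutators or the characteristic, and prove that a power map sends the rank variety of a module onto its support variety. We also give a sharp lower bound for the size of the fibres of this map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A module over an elementary abelian group has a support variety, which comes from cohomology, and a rank variety, which Carlson defined in \cite{Carlson} by restricting to subalgebras with one generator. The theorem of Avrunin and Scott \cite{AvruninScott} identifies the two, and so turns questions about cohomology into linear algebra. Support varieties have since been defined over all finite dimensional algebras by means of Hochschild cohomology (cf.\ \cite{Snashall} and \cite{EHSST}). Over a quantum complete intersection
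$$A = k \langle x_1, \dots, x_c \rangle / (x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i),$$
the finiteness conditions of that theory hold when the commutators $q_{ij}$ are roots of unity \cite{BerghOppermann}. For other commutators, the Hochschild cohomology ring may be finite dimensional \cite{BE1}.

Rank varieties have been available only for special quantum complete intersections. The commutative ones with equal exponents were treated by Erdmann and Holloway \cite{ErdmannHolloway}, by Benson, Erdmann and Holloway \cite{BEH}, and by Pevtsova and Witherspoon \cite{PW}; the first and the last of these papers contain Avrunin-Scott theorems. Bergh and Erdmann \cite{BE2} considered the algebra $A^c_q$, in which all the exponents equal $a$ and all the $q_{ij}$ with $i<j$ equal one root of unity $q$, whose order is dictated by $a$. They proved that raising the coordinates to the power $a$ maps the rank variety of a module onto its support variety. The later theories of Negron and Pevtsova \cite{NP} and of Ferraro, Moore and Pollitz \cite{FMP} cover larger classes of algebras, but their supports are defined homologically. Moreover, the former requires the powers $x_i^{a_i}$ to be central in the ambient skew polynomial ring, and the latter requires roots of unity and suitably graded modules.

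In this paper, we remove all the conditions on the exponents and the commutators. Given a common multiple $n$ of the $a_i$, we define a rank variety $\V^r_A(M)$ by means of explicit operators whose $n$th powers vanish. We also define a support variety $\V_S(M)$ by means of a skew polynomial subalgebra $S$ of $\Ext_A^*(k,k)$. Our main result, Theorem \ref{mainthm}, states that
$$F \left( \V^r_A(M) \right) = \V_S(M), \qquad \text{where } F(\lambda_1, \dots, \lambda_c) = (\lambda_1^n, \dots, \lambda_c^n),$$
for every nonzero finitely generated module $M$, graded or not. Whenever the commutators are roots of unity, the quotient of this set by an explicit finite group is a support variety in the sense of \cite{Snashall}. For $A^c_q$, this is the main theorem of \cite{BE2}. For arbitrary commutators, $\V_S(M)$ is constructible but need not be closed, and the varieties still detect projectivity.

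We then strengthen the surjectivity of $F$, in a way which is new also for $A^c_q$. Suppose that $n$ is invertible in $k$. Above a line whose points have $s$ nonzero coordinates there lie $n^{s-1}$ lines. We show in Theorem \ref{fibres} that a rank variety contains either none or at least $(n-1)^{s-1}$ of them, and that $2^{s-1}$ tests suffice to decide which. The bound is attained. In particular, rank and support varieties over $A^c_q$ are in general not isomorphic, contrary to \cite[Corollary 3.7]{BE2}. We also find that the vanishing of cohomology over $A^c_q$ need not be symmetric.

Three of the ideas we use come from earlier work. Adjusting commutators by tensoring with a twisted group algebra is the method of \cite{BEH}, and is closely related to those of \cite{ErdmannHolloway} and \cite{PW}. The passage through hypersurfaces goes back to Avramov \cite{Avramov}; see also \cite{AI} and, for noncommutative hypersurfaces, \cite{NP}. Finally, we obtain resolutions from commutative ones by graded twisting (cf.\ \cite{Zhang} and \cite{BerghOppermann}). Such twists were recently used by Xia \cite{Xia} to prove the Auslander-Reiten conjecture for all quantum complete intersections.

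\section{Varieties}\label{sec2}

We work over an algebraically closed field $k$, and unadorned tensor products are over $k$. Modules are left modules unless we say otherwise, and they are \emph{not} assumed to be finitely generated. The line spanned by a nonzero point $\lambda \in k^c$ is denoted by $\ell_{\lambda}$.

Fix integers $c \ge 1$ and $a_1, \dots, a_c \ge 2$, together with scalars $q_{ij}$ satisfying $q_{ii}=1=q_{ij}q_{ji}$, and put
$$A \stackrel{\text{def}}{=} k \langle x_1, \dots, x_c \rangle / (x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i).$$
This algebra is local and selfinjective. For an $A$-module $M$ we write
$$E(M) \stackrel{\text{def}}{=} \Ext_A^*(k,M),$$
which is a right module over $\Ext_A^*(k,k)$. We recall from \cite{Snashall} that $- \otimes_A k$ induces an algebra homomorphism $\varphi_k \colon \HH^{2*}(A) \to \Ext_A^*(k,k)$ with central image. Thus any graded subalgebra $H$ of $\HH^{2*}(A)$ acts on $E(M)$. For $M$ finitely generated, the support variety with respect to $H$ is
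$$\V_H(M) = \{ \m \in \Maxspec H \mid \Ann_H E(M) \subseteq \m \}.$$
Up to isomorphism, it depends on $H$ only through $\varphi_k(H)$. If $H$ is Noetherian and $E(k)$ is a finitely generated $H$-module, then $\dim \V_H(M)$ is the complexity of $M$ (cf.\ \cite{EHSST}).

We now define rank varieties. Fix a positive common multiple $n$ of the $a_i$, and put $m_i = n/a_i$. Let $n'$ be the largest divisor of $n$ which is nonzero in $k$, let $\zeta \in k$ be a primitive $n'$th root of unity, and define
$$Q \stackrel{\text{def}}{=} k \langle X_1, \dots, X_c \rangle / ( \{ X_iX_j - \zeta X_jX_i \}_{i<j} ), \qquad \La \stackrel{\text{def}}{=} Q/(X_1^n, \dots, X_c^n).$$
The algebra $Q$ is a domain, and the $X_i^{n'}$ are central in it. For $\lambda \in k^c$, we denote by $u_{\lambda}$ both the element $\sum \lambda_i X_i$ of $Q$ and its image in $\La$. The quantum binomial formula gives the first of the equalities
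\begin{equation}\label{power}
u_{\lambda}^{n'} = \sum \lambda_i^{n'} X_i^{n'}, \qquad u_{\lambda}^{n} = \sum \lambda_i^{n} X_i^{n}
\end{equation}
in $Q$. The second follows, since $n/n'$ is $1$ or a power of the characteristic. For $\lambda \neq 0$, the subalgebra $k[u_{\lambda}]$ of $\La$ is therefore isomorphic to $k[u]/(u^n)$.

The elements $y_i = X_i^{m_i}$ generate a subalgebra $Q'$ of $Q$ and a subalgebra $B$ of $\La$. The latter is a quantum complete intersection with the same exponents as $A$, and with commutators $q'_{ij} = \zeta^{m_im_j}$ for $i<j$. Note that
\begin{equation}\label{central}
(q'_{ij})^{a_i} = (q'_{ij})^{a_j} = 1
\end{equation}
for all $i,j$. In order to pass from $A$ to $B$, we fix a quotient $C$ of the quantum torus
$$k \langle t_1^{\pm 1}, \dots, t_c^{\pm 1} \rangle / ( t_it_j - q'_{ij}q_{ij}^{-1} t_jt_i )$$
by a maximal two-sided ideal. The algebra $C$ is Noetherian. If $M$ is an $A$-module, then $M \otimes C$ is a $B$-module, with $y_i$ acting as left multiplication by $x_i \otimes t_i$. Coinduction gives the $\La$-module
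$$\widetilde{M} \stackrel{\text{def}}{=} \Hom_B ( \La, M \otimes C ),$$
whose underlying space is a sum of $m_1 \cdots m_c$ copies of $M \otimes C$. The \emph{rank variety} of $M$ is
$$\V^r_A(M) \stackrel{\text{def}}{=} \{ 0 \} \cup \{ 0 \neq \lambda \in k^c \mid \widetilde{M} \text{ is not free over } k[u_{\lambda}] \}.$$

Suppose that the $q_{ij}$ are roots of unity. Then suitable powers of the $t_i$ are central, so the simple algebra $C$ is a finitely generated module over an affine central subalgebra. It is therefore a matrix algebra over $k$. In this case $\widetilde{M}$ is finite dimensional when $M$ is, and it fails to be free over $k[u_{\lambda}]$ exactly when the rank of $u_{\lambda}$ is less than $\frac{n-1}{n} \dim \widetilde{M}$. Hence $\V^r_A(M)$ is then a closed cone. For the algebra $A^c_q$ of \cite{BE2}, we always take $n=a$, $\zeta = q$ and $C=k$, with $t_i=1$. Then $A = \La$ and $\widetilde{M}=M$, and we recover the rank variety used there.

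Next, we describe the cohomology of $A$, starting from the commutative algebras $Q_0 = k[x_1, \dots, x_c]$ and $A_0 = Q_0/(x_1^{a_1}, \dots, x_c^{a_c})$. Let $K = Q_0 \otimes \bigwedge ( \xi_1, \dots, \xi_c )$ be the Koszul complex, with $\partial \xi_i = x_i$, and let $\sigma_i \colon K \to K$ be left multiplication by $x_i^{a_i-1} \xi_i$. Let $P = k[ \chi_1, \dots, \chi_c ]$ and $k[ \chi ]$ be polynomial rings on variables of cohomological degree two, with graded duals $P^{\vee}$ and $k[ \chi ]^{\vee}$. For a nonzero point $\mu \in k^c$, put $f_{\mu} = \sum \mu_i x_i^{a_i}$. By \cite[Theorem 4]{Tate}, the complexes
\begin{align*}
\bF_0 &= \big( A_0 \otimes_{Q_0} K \otimes P^{\vee}, \ \partial \otimes 1 + \textstyle\sum \sigma_i \otimes \chi_i \big), \\
\bG_0 &= \big( Q_0/(f_{\mu}) \otimes_{Q_0} K \otimes k[ \chi ]^{\vee}, \ \partial \otimes 1 + \textstyle\sum \mu_i \sigma_i \otimes \chi \big)
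\end{align*}
are free resolutions of $k$ over $A_0$ and $Q_0/(f_{\mu})$, respectively. The first is minimal, and is the tensor product of the usual periodic resolutions over the algebras $k[x_i]/(x_i^{a_i})$. We grade it by $\ZZ^c$, letting $|x_i| = |\xi_i|$ be the $i$th unit vector $\varepsilon_i$. The differential preserves this degree, and $\chi_i$ is a chain map which lowers it by $a_i \varepsilon_i$.

Let $\beta$ be a bicharacter on an abelian group, and let $Y$ be a graded module over an algebra graded by this group. The rule $r * v = \beta ( |r|, |v| ) rv$ defines a twisted algebra, and a module $Y^{\beta}$ over it. Twisting preserves exact sequences of graded modules, and a homogeneous basis of a free module remains a basis. If a homomorphism $\phi$ lowers degrees by $d$, then
$$\phi^{\beta}(v) \stackrel{\text{def}}{=} \beta ( |v|-d, d )^{-1} \phi (v)$$
is a homomorphism of the twisted modules. If $\psi$ lowers degrees by $e$, then
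\begin{equation}\label{composition}
\phi^{\beta} \psi^{\beta} = \beta (d,e)^{-1} ( \phi \psi )^{\beta}.
\end{equation}
Both claims follow by inserting the definitions.

From now on, let $\beta (d,e) = \prod_{i>j} q_{ij}^{d_ie_j}$ for $d,e \in \ZZ^c$. We write $x^d$ for $x_1^{d_1} \cdots x_c^{d_c}$, and similarly for other ordered monomials. Since $x^dx^e = \beta (d,e) x^{d+e}$ in $A$, we have $A = A_0^{\beta}$, and $\bF = \bF_0^{\beta}$ is the minimal free resolution of $k$ over $A$. By (\ref{composition}), the chain maps $z_i = \chi_i^{\beta}$ satisfy
$$z_iz_j = q_{ij}^{-a_ia_j} z_jz_i.$$
Up to nonzero scalars, the classes of the monomials $z^{\alpha}$ are dual to distinct basis elements of $\bF$. Hence the $z_i$ generate a skew polynomial subalgebra $S$ of $\Ext_A^*(k,k)$; compare \cite[Theorem 5.3]{BerghOppermann} and \cite{FMP}. By (\ref{central}), the elements $t_i^{a_i}$ of $C$ satisfy the same relations as the $z_i$. Every point $\mu \in k^c$ therefore gives an algebra homomorphism
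$$\ev_{\mu} \colon S \to C, \qquad z_i \mapsto \mu_i t_i^{a_i},$$
and we denote by $C_{\mu}$ the resulting left $S$-module. The \emph{support variety} of a nonzero finitely generated $A$-module $M$ with respect to $S$ is
$$\V_S(M) \stackrel{\text{def}}{=} \{ \mu \in k^c \mid E(M) \otimes_S C_{\mu} \neq 0 \}.$$
It contains the origin, since $\Hom_A(k,M) \neq 0$.

Finally, we lift a part of $S$ to Hochschild cohomology (for the whole ring $\HH^*(A)$, see \cite{Oppermann}). Let $T$ be the subgroup of $(k^{\times})^c$ generated by the elements
$$g_i = ( q_{i1}^{a_1}, \dots, q_{ic}^{a_c} ), \qquad 1 \le i \le c.$$
It acts coordinatewise on $k^c = \Maxspec P$, and it is finite if and only if the $q_{ij}$ are roots of unity. Call $\alpha \in \NN^c$ \emph{invariant} if $\prod_j q_{ij}^{a_j \alpha_j} = 1$ for all $i$. The corresponding monomials $\chi^{\alpha}$ span the invariant ring $P^T$, and the corresponding monomials $z^{\alpha}$ span a subalgebra $Z$ of $S$.

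The tensor product of the usual periodic bimodule resolutions of the algebras $k[x_i]/(x_i^{a_i})$ is a graded free bimodule resolution of $A_0$, with periodicity operators $\chi_i$. The functor $- \otimes_{A_0} k$ takes it to $\bF_0$. Twist it on both sides, using $v * r = \beta ( |v|, |r| ) vr$ on the right. The result is a free bimodule resolution of $A$, which $- \otimes_A k$ takes to $\bF$. If a bimodule map $\phi$ lowers degrees by $d$, then $\phi^{\beta}$ is a bimodule map provided that $\beta (d,e) = \beta (e,d)$ for all $e$. For $\phi = \chi^{\alpha}$, this condition says that $\alpha$ is invariant. The classes of these maps $( \chi^{\alpha} )^{\beta}$ thus span a subalgebra of $\HH^{2*}(A)$ which $\varphi_k$ maps isomorphically onto $Z$. From now on $H$ denotes this subalgebra, and we identify it with $Z$. For $A^c_q$, the group $T$ is trivial and $\varphi_k(H) = k[z_1, \dots, z_c]$, as in \cite{BE2}.

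\section{The Avrunin-Scott theorem}\label{sec3}

All the notation of the previous section remains in force, and $F \colon k^c \to k^c$ is the map
$$( \lambda_1, \dots, \lambda_c ) \mapsto ( \lambda_1^n, \dots, \lambda_c^n ).$$
We shall compare both kinds of varieties with cohomology over the hypersurfaces
$$R_{\mu} \stackrel{\text{def}}{=} Q / ( \mu_1 X_1^n + \cdots + \mu_c X_c^n ), \qquad 0 \neq \mu \in k^c.$$
Every $\La$-module $L$ is an $R_{\mu}$-module. We denote by $\cT_{\mu}(L)$ the class of $R_{\mu}$-modules $Y$ with $\Ext^i_{R_{\mu}}(Y,L)=0$ for $i \gg 0$. If two terms of a short exact sequence belong to this class, then so does the third. The first lemma expresses freeness in these terms.

\begin{lemma}\label{basis}
Let $\lambda \in k^c$ be a point with $\lambda_r \neq 0$, and put $\mu = F( \lambda )$.
\begin{enumerate}
\item[(i)] The elements $X^d u_{\lambda}^j$, with $d \in \NN^c$, $d_r=0$ and $j \ge 0$, form a basis of $Q$. Both $R_{\mu}$ and $\La$ are free right modules over $k[u]/(u^n)$, with $u$ acting as $u_{\lambda}$.
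\item[(ii)] Let $1 \le j \le n-1$. A $\La$-module $L$ is free over $k[u_{\lambda}]$ if and only if $Q/Qu_{\lambda}^j$ belongs to $\cT_{\mu}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $X^d u_{\lambda}^j$ is a nonzero multiple of $X^{d+j \varepsilon_r}$ plus terms of lower degree in $X_r$, so these elements form a basis. By (\ref{power}), the algebra $R_{\mu}$ is the quotient of $Q$ by the central element $u_{\lambda}^n$, and $\La$ is the quotient of $R_{\mu}$ by the central elements $X_i^n$ with $i \neq r$. This proves (i).

The $R_{\mu}$-module $Q/Qu_{\lambda}^j$ is induced from $k[u]/(u^j)$, so (i) gives
$$\Ext^i_{R_{\mu}} ( Q/Qu_{\lambda}^j, L ) \simeq \Ext^i_{k[u]/(u^n)} ( k[u]/(u^j), L ).$$
Every $k[u]/(u^n)$-module is a direct sum of cyclic modules, and between two nonfree cyclic modules $\Ext^i$ is nonzero for all $i$. This proves (ii).
\end{proof}

The next result shows that the points in one fibre of $F$ together detect the cohomology of the corresponding hypersurface. We need it for modules of infinite dimension, since $C$ may be infinite dimensional.

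\begin{proposition}\label{hypersurface}
Let $L$ be a $\La$-module and $\mu \in k^c$ a nonzero point. Then $k$ belongs to $\cT_{\mu}(L)$ if and only if $L$ is free over $k[u_{\lambda}]$ for every $\lambda \in F^{-1}( \mu )$.
\end{proposition}

\begin{proof}
Choose $r$ with $\mu_r \neq 0$. Suppose first that $k \in \cT_{\mu}(L)$, and let $\lambda \in F^{-1}( \mu )$. By Lemma \ref{basis}(i), the central elements $X_j^n$ with $j \neq r$ form a regular sequence on $Q/Qu_{\lambda}$. The quotient by this sequence is $\La / \La u_{\lambda}$. It has a finite filtration with factors $k$, and so it belongs to $\cT_{\mu}(L)$. Now if a central element $w$ is regular on an $R_{\mu}$-module $Y$ and annihilates $L$, then it acts as zero on $\Ext^*_{R_{\mu}}(Y,L)$, and so the map
$$\Ext^i_{R_{\mu}}(Y/wY,L) \to \Ext^i_{R_{\mu}}(Y,L)$$
is surjective for all $i$. Using this $c-1$ times, we see that $Q/Qu_{\lambda} \in \cT_{\mu}(L)$. Hence $L$ is free over $k[u_{\lambda}]$.

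For the converse, let $J$ be a subset of $\{ 1, \dots, c \} \setminus \{ r \}$, let $\lambda \in F^{-1}( \mu )$, and put
$$Y(J, \lambda ) = Q / \big( Qu_{\lambda} + \textstyle\sum_{i \in J} QX_i \big).$$
By Lemma \ref{basis}(i), applied to the algebra $Q/(X_i \mid i \in J)$, this module has as a basis the monomials in the $X_i$ with $i \notin J \cup \{ r \}$. We prove by induction on $|J|$ that $Y(J, \lambda ) \in \cT_{\mu}(L)$ for all $\lambda \in F^{-1}( \mu )$. For $J = \emptyset$, this is the hypothesis. Let $j \notin J \cup \{ r \}$. Then $X_j u_{\lambda} = u_{\lambda'} X_j$, where $\lambda'$ arises from $\lambda$ by multiplying the coordinates by powers of $\zeta$. In particular $F( \lambda' ) = \mu$. Right multiplication by $X_j$ gives a sequence
$$0 \to Y(J, \lambda' ) \xrightarrow{\cdot X_j} Y(J, \lambda ) \to Y(J \cup \{ j \}, \lambda ) \to 0,$$
which is exact in view of the bases just described. This completes the induction. When $J$ is as large as possible, $Y(J, \lambda ) = k$.
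\end{proof}

We now compare the cohomology of $M$ over $A$ with that of $M \otimes C$ over $B$. Put $\beta'(d,e) = \prod_{i>j} (q'_{ij})^{d_ie_j}$, so that $Q' = Q_0^{\beta'}$ and $B = A_0^{\beta'}$. By (\ref{central}), the bicharacter $\beta'$ is trivial whenever one of its arguments is $a_i \varepsilon_i$. Twisting by $\beta'$ therefore leaves the maps $\sigma_i$ and $\chi_i$ unchanged. With $K' = K^{\beta'}$, the minimal free resolution of $k$ over $B$ is
$$\bF' = \bF_0^{\beta'} = B \otimes_{Q'} K' \otimes P^{\vee}.$$
Given an $A$-module $M$, consider the complex
\begin{equation}\label{complex}
\bX (M) \stackrel{\text{def}}{=} \Hom_B ( \bF', M \otimes C ) = \Hom_{Q'} ( K', M \otimes C ) \otimes P.
\end{equation}
Its differential is $\partial^* \otimes 1 + \sum \sigma_i^* \otimes \chi_i$, where a star denotes precomposition. Here and below, we identify a complex with the direct sum of its terms, equipped with an endomorphism of square zero. Right multiplication on $C$ makes $\bX (M)$ a right module over the Noetherian ring
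$$D \stackrel{\text{def}}{=} C \otimes P,$$
and the differential is $D$-linear. This module is free over $P$, and it is finitely generated over $D$ if $M$ is finitely generated. For $\mu \in k^c$, let $\m_{\mu}$ be the ideal of $P$ generated by the elements $\chi_i - \mu_i$.

\begin{lemma}\label{untwist}
For every $A$-module $M$, there is an isomorphism of complexes of right $C$-modules
$$\theta \colon \Hom_A ( \bF, M ) \otimes C \to \bX (M),$$
under which $\chi_i$ corresponds to the map $\phi \otimes w \mapsto \phi z_i \otimes t_i^{-a_i} w$. Consequently $\Ho ( \bX (M) ) \simeq E(M) \otimes C$, and for every $\mu \in k^c$ there are isomorphisms
\begin{align*}
\bX (M) / \bX (M) \m_{\mu} & \simeq \Hom_A ( \bF, M ) \otimes_S C_{\mu}, \\
\Ho ( \bX (M) ) / \Ho ( \bX (M) ) \m_{\mu} & \simeq E(M) \otimes_S C_{\mu},
\end{align*}
the first of which respects the differentials.
\end{lemma}

\begin{proof}
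Put $\gamma = \beta' / \beta$, so that $t^dt^e = \gamma (d,e) t^{d+e}$ in $C$. The resolutions $\bF$ and $\bF'$ have the same underlying complex of graded vector spaces. On a homogeneous element $v$, the two actions are related by $y^d v = \gamma (d,|v|) x^d v$. Define
$$\theta ( \phi \otimes w )(v) = \phi (v) \otimes t^{|v|} w.$$
The map $\theta ( \phi \otimes w )$ is $B$-linear, because
$$\theta ( \phi \otimes w )(y^dv) = \gamma (d,|v|) \, x^d \phi (v) \otimes t^{d+|v|} w = (x^d \otimes t^d) ( \phi (v) \otimes t^{|v|} w ).$$
Each term of the two resolutions has a common finite homogeneous basis, and the $t^{|v|}$ are units, so $\theta$ is bijective. It is a chain map since the differential preserves degrees.

Now let $e = a_i \varepsilon_i$. Then $t^{|v|} t_i^{-a_i} = \gamma ( |v|-e, e )^{-1} t^{|v|-e}$ and $z_i v = \beta ( |v|-e, e )^{-1} \chi_i v$. Since $\beta' ( |v|-e, e ) = 1$, we obtain
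$$\theta ( \phi z_i \otimes t_i^{-a_i} w )(v) = \phi ( \chi_i v ) \otimes t^{|v|-e} w = \theta ( \phi \otimes w )( \chi_i v ),$$
as claimed. It follows that the image of $\chi_i - \mu_i$ is spanned by the elements
$$\phi z_i \otimes w - \phi \otimes \mu_i t_i^{a_i} w,$$
both in the complex and in its cohomology. These are the relations which define the tensor product with $C_{\mu}$ over $S$.
\end{proof}

Together, the last two results describe the image of the rank variety for a module of any dimension.

\begin{proposition}\label{allmodules}
Let $M$ be an $A$-module and $\mu \in k^c$ a nonzero point. Then
$$\mu \in F \left( \V^r_A(M) \right) \Leftrightarrow \Ho \left( \Hom_A ( \bF, M ) \otimes_S C_{\mu} \right) \neq 0.$$
\end{proposition}

\begin{proof}
Put $N = M \otimes C$ and $R' = Q' / ( \sum \mu_i y_i^{a_i} )$. The monomials $X^d$ with $0 \le d_i < m_i$ form a basis of $Q$ as a left $Q'$-module. As $y_i^{a_i} = X_i^n$, they also form a basis of $R_{\mu}$ over $R'$. Since the $y_i^{a_i}$ annihilate $N$, every $R'$-linear map $R_{\mu} \to N$ factors through $\La$. Thus $\widetilde{M} = \Hom_{R'} ( R_{\mu}, N )$, and
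$$\Ext^i_{R_{\mu}} ( k, \widetilde{M} ) \simeq \Ext^i_{R'} (k,N)$$
for all $i$. By Proposition \ref{hypersurface}, the point $\mu$ lies outside $F( \V^r_A(M) )$ if and only if these spaces vanish for $i \gg 0$.

The bicharacter $\beta'$ descends to the group $\bigoplus_i \ZZ / a_i \ZZ$. For the grading by this group, $f_{\mu}$ is homogeneous of degree zero, and $\bG_0$ is a complex of graded modules. The twist of $Q_0/(f_{\mu})$ is $R'$, and so
$$\bG_0^{\beta'} = R' \otimes_{Q'} K' \otimes k[ \chi ]^{\vee}$$
is a free resolution of $k$ over $R'$. Hence $\Ext^*_{R'}(k,N)$ is the cohomology of $\Hom_{Q'}(K',N) \otimes k[ \chi ]$, with differential $\partial^* \otimes 1 + \sum \mu_i \sigma_i^* \otimes \chi$. The complex $K'$ is concentrated in degrees $0, \dots, c$. For $i>c$, the space $\Ext^i_{R'}(k,N) \oplus \Ext^{i+1}_{R'}(k,N)$ is therefore the homology of
$$\big( \Hom_{Q'}(K',N), \ \partial^* + \textstyle\sum \mu_i \sigma_i^* \big).$$
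By (\ref{complex}), this is $\bX (M) / \bX (M) \m_{\mu}$, and Lemma \ref{untwist} completes the proof.
\end{proof}

It remains to interchange homology and the tensor product. As $C$ may be infinite dimensional, Nakayama's lemma over $P$ is not available, and we use the Artin-Rees lemma instead. Denote by $\cS_{\mu}$ the class of finitely generated right $D$-modules $W$ with $W = W \m_{\mu}$.

\begin{lemma}\label{serre}
The class $\cS_{\mu}$ is closed under submodules, quotients and extensions. If $M$ is a finitely generated $A$-module, then $\Ho ( \bX (M) )$ belongs to $\cS_{\mu}$ if and only if $\Ho ( \bX (M) / \bX (M) \m_{\mu} ) = 0$.
\end{lemma}

\begin{proof}
Closure under quotients and extensions follows from the right exactness of $- \otimes_P P / \m_{\mu}$. The ideal $D \m_{\mu}$ is generated by $c$ central elements, so its Rees ring is a quotient of a polynomial ring over $D$, and is Noetherian. The Artin-Rees lemma therefore holds for this ideal (cf.\ \cite[Chapter 4]{McR}). If $W'$ is a submodule of $W \in \cS_{\mu}$, then $W' = W' \cap W \m_{\mu}^r \subseteq W' \m_{\mu}$ for large $r$, and so $W' \in \cS_{\mu}$.

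For $0 \le j \le c$, let $W_j$ be the homology of the quotient of $\bX (M)$ by the elements $\chi_1 - \mu_1, \dots, \chi_j - \mu_j$. This is a finitely generated $D$-module. Since $\bX (M)$ is free over $P$, there are exact sequences
$$W_{j-1} \xrightarrow{\chi_j - \mu_j} W_{j-1} \to W_j \to W_{j-1}.$$
Hence $W_{j-1} \in \cS_{\mu}$ implies $W_j \in \cS_{\mu}$. Conversely, if $W_j \in \cS_{\mu}$, then its submodule $W_{j-1} / W_{j-1} ( \chi_j - \mu_j )$ belongs to $\cS_{\mu}$, which means that $W_{j-1} = W_{j-1} \m_{\mu}$. Thus $W_0 \in \cS_{\mu}$ if and only if $W_c \in \cS_{\mu}$. As $\m_{\mu}$ annihilates $W_c$, the latter holds if and only if $W_c=0$.
\end{proof}

We can now prove the main result. When the $q_{ij}$ are roots of unity, $C$ is a matrix algebra. If $\alpha$ is invariant, then the unit $\kappa_{\alpha} = t_1^{a_1 \alpha_1} \cdots t_c^{a_c \alpha_c}$ is central by (\ref{central}), and hence a nonzero scalar. The linear bijection
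$$\iota \colon H \to P^T, \qquad z^{\alpha} \mapsto \kappa_{\alpha} \chi^{\alpha},$$
satisfies $\iota (z)( \mu ) = \ev_{\mu}(z)$ for all $\mu$, and so it is an isomorphism of algebras. We denote by
$$\pi \colon k^c \to k^c/T \simeq \Maxspec H$$
the resulting quotient map.

\begin{theorem}\label{mainthm}
Let $A$ be any quantum complete intersection, and $M$ a nonzero finitely generated $A$-module. Then
$$F \left( \V^r_A(M) \right) = \V_S(M).$$
If the commutators $q_{ij}$ are roots of unity, then this set equals $\pi^{-1} ( \V_H(M) )$, and so $\V_H(M) \simeq F \left( \V^r_A(M) \right) / T$.
\end{theorem}

\begin{proof}
Both sets contain the origin. For $\mu \neq 0$, Proposition \ref{allmodules} and Lemmas \ref{untwist} and \ref{serre} give
\begin{align*}
\mu \notin F \left( \V^r_A(M) \right) & \Leftrightarrow \Ho ( \bX (M) / \bX (M) \m_{\mu} ) = 0 \\
& \Leftrightarrow \Ho ( \bX (M) ) \in \cS_{\mu} \\
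& \Leftrightarrow E(M) \otimes_S C_{\mu} = 0.
\end{align*}
This proves the first equality. Moreover, $t_j^{-1} \ev_{\mu}(z_i) t_j = \mu_i q_{ji}^{a_i} t_i^{a_i}$, so left multiplication by $t_j^{-1}$ is an isomorphism $C_{\mu} \to C_{g_j \mu}$ of $S$-modules. Hence $\V_S(M)$ is stable under $T$.

Suppose now that the $q_{ij}$ are roots of unity. Then $W = \Ho ( \bX (M) ) \simeq E(M) \otimes C$ is a finitely generated $P$-module. By Lemma \ref{untwist} and Nakayama's lemma, $\V_S(M)$ is the zero set of $\Ann_P W$. For invariant $\alpha$, the same lemma shows that $\chi^{\alpha}$ acts on $W$ by $\phi \otimes w \mapsto \phi z^{\alpha} \otimes \kappa_{\alpha}^{-1} w$. Thus, as an $H$-module via $\iota$, the module $W$ is a direct sum of copies of $E(M)$, and
$$P^T \cap \Ann_P W = \iota ( \Ann_H E(M) ).$$
Since $P$ is integral over $P^T$, it follows that $\pi ( \V_S(M) ) = \V_H(M)$. The fibres of $\pi$ are the orbits of $T$, and so $\V_S(M) = \pi^{-1} ( \V_H(M) )$. Finally, the order of $T$ is invertible in $k$, hence the image under $\pi$ of a closed $T$-stable set is its quotient by $T$.
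\end{proof}

For $A^c_q$, the map $\pi$ is the identity, and the theorem specializes to \cite[Theorem 3.6]{BE2}. In general, when no exponent equals two, we may replace $H$ by the whole even Hochschild cohomology ring.

\begin{corollary}\label{hochschild}
Suppose that the $q_{ij}$ are roots of unity, and let $M$ be a nonzero finitely generated $A$-module. Then $\dim \V^r_A(M)$ equals the complexity of $M$. If $a_i \ge 3$ for all $i$, then
$$\V_{\HH^{2*}(A)}(M) \simeq F \left( \V^r_A(M) \right) / T.$$
\end{corollary}

\begin{proof}
The ring $P^T$ is Noetherian, and $P$ is a finitely generated module over it. The previous proof then shows that $E(k)$ is finitely generated over $H$, so the complexity of $M$ is $\dim \V_H(M)$. The first claim follows, as $F$ and $\pi$ are finite maps.

For the second claim, it suffices to show that the commutative ring $\varphi_k ( \HH^{2*}(A) )$ is spanned by $Z$ and nilpotent elements. The basis elements of $\bF$ have pairwise distinct degrees, namely those $d \in \NN^c$ in which each $d_i$ is congruent to $0$ or $1$ modulo $a_i$. Since $\varphi_k$ respects the $\ZZ^c$-grading, its image is spanned by some of the dual basis elements. Let $\eta$ be one of these, corresponding to the degree $d$. If $d_i \equiv 1$ modulo $a_i$ for some $i$, then $2d$ is not the degree of a basis element, because $a_i \ge 3$. In this case $\eta^2=0$. Otherwise, $\eta$ is a multiple of some $z^{\alpha}$. Over $A_0$, the class of $\chi^{\alpha}$ commutes with the class dual to $\xi_i$, and their product is nonzero. As $\eta$ is central, (\ref{composition}) gives $\beta (d, \varepsilon_i ) = \beta ( \varepsilon_i, d )$ for all $i$. Thus $\alpha$ is invariant and $\eta \in Z$.
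\end{proof}

The next corollary holds for all commutators, and includes Dade's lemma.

\begin{corollary}\label{dade}
Let $M$ be a nonzero finitely generated $A$-module. Then $\V_S(M)$ is constructible, and its closure is the zero set of $\Ann_P ( E(M) \otimes C )$. The module $M$ is projective if and only if $\V^r_A(M) = \{ 0 \}$.
\end{corollary}

\begin{proof}
We use generic freeness (cf.\ \cite[Chapter 9]{McR}) in the following form: if a finitely generated right $D$-module $W'$ is annihilated by a prime ideal $\p$ of $P$, then $W'_f$ is free over $(P / \p )_f$ for some $f \in P \setminus \p$. We recall the standard argument. We may assume that $W'$ is cyclic. It is then the quotient by a right ideal $J$ of a skew polynomial ring over $P / \p$ in $2c$ variables, which map to the $t_i^{\pm 1}$ and commute up to nonzero scalars. Order the monomials lexicographically, and let $J_d \subseteq P / \p$ be the ideal consisting of zero and the leading coefficients of those elements of $J$ whose leading exponent is $d$. Then $W'$ has a well-ordered filtration with factors $(P / \p )/J_d$, and $J_d \subseteq J_{d+e}$ for all $d,e \in \NN^{2c}$. By Dickson's lemma, the set of $d$ with $J_d \neq 0$ has finitely many minimal elements for the coordinatewise order. Hence some nonzero $f$ lies in all the nonzero $J_d$. After inverting $f$, every factor is zero or free.

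Now put $W = E(M) \otimes C$, so that $\V_S(M) = \{ \mu \mid W \notin \cS_{\mu} \}$. Applying generic freeness to the modules $W/W \p$, we see that every irreducible closed subset of $k^c$ has a dense open subset which is either contained in $\V_S(M)$ or disjoint from it. Thus $\V_S(M)$ is constructible. It is clearly contained in the zero set of $\Ann_P W$. Let $\p$ be a prime which is minimal over $\Ann_P W$. This annihilator is also that of the $P$-submodule spanned by a finite set of generators of $W$ over $D$, and so $\p = \Ann_P (w)$ for some $w \in W$. For a suitable $f \notin \p$, the module $(wD)_f$ is then nonzero and free over $(P / \p )_f$. If $\mu$ is a zero of $\p$ with $f( \mu ) \neq 0$, then $wD \notin \cS_{\mu}$, and so $W \notin \cS_{\mu}$ by Lemma \ref{serre}. This proves the claim about the closure.

By Theorem \ref{mainthm}, it follows that $\V^r_A(M) = \{ 0 \}$ if and only if the $\chi_i$ act nilpotently on $W$. As $W$ is finitely generated over $D$, this holds if and only if $\Ext_A^i(k,M)=0$ for $i \gg 0$. Since $A$ is local and selfinjective, the latter means that $M$ is projective.
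\end{proof}

Without roots of unity, the varieties need not be closed.

\begin{example}
Let $c=2$ and $a_1=a_2=n=2$, and suppose that $q_{12}$ is not a root of unity. The quantum torus is then simple, so it equals $C$, and its units are the nonzero multiples of monomials. The module $M = A/A(x_1+x_2)$ has a basis $e_0,e_1$ with $x_1e_0 = e_1 = -x_2e_0$. On $\widetilde{M} = M \otimes C$ we have
$$u_{\lambda} ( e_0 \otimes w ) = e_1 \otimes ( \lambda_1t_1 - \lambda_2t_2 ) w, \qquad u_{\lambda} ( e_1 \otimes w ) = 0.$$
Thus $\widetilde{M}$ is free over $k[u_{\lambda}]$ if and only if $\lambda_1t_1 - \lambda_2t_2$ is a unit. Both $\V^r_A(M)$ and $\V_S(M)$ therefore equal $\{ 0 \} \cup (k^{\times})^2$.
\end{example}

\section{The fibres}\label{sec4}

By Theorem \ref{mainthm}, the rank variety contains at least one line above each line of the support variety. In this section, we determine how many it must contain. Let $U$ be the group of $n$th roots of unity in $k$, which is generated by $\zeta$. The key is the following lemma.

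\begin{lemma}\label{twopoints}
Suppose that $n$ is invertible in $k$. Let $\lambda \in k^c$ be nonzero, let $1 \le j < c$, and for $h \in U$ put
$$v_h = \sum_{i \le j} \lambda_i X_i + h \sum_{i>j} \lambda_i X_i.$$
If a $\La$-module $L$ is free over $k[v_h]$ for two distinct elements $h \in U$, then it is free over $k[v_h]$ for all $h \in U$.
\end{lemma}

\begin{proof}
Write $v_h = x + hy$, so that $xy = \zeta yx$. For all $g,h \in U$, we have
$$v_gv_h = x^2 + (g + h \zeta ) yx + gh y^2 = v_{h \zeta} v_{g \zeta^{-1}}$$
in $Q$. Suppose that $L$ is free over $k[v_g]$ and $k[v_h]$, where $g = h \zeta^l$ and $1 \le l \le n-1$. Using the identity $l-1$ times, we obtain
$$v_g v_h^{l-1} = v_{h \zeta}^{l-1} v_{g \zeta^{1-l}} = v_{h \zeta}^l.$$
Since $Q$ is a domain, any nonzero elements $b,b' \in Q$ give an exact sequence
$$0 \to Q/Qb \xrightarrow{\cdot b'} Q/Qbb' \to Q/Qb' \to 0.$$
With $\mu = F( \lambda )$, the $R_{\mu}$-module $Q/Qv_{h \zeta}^l$ therefore has a finite filtration whose factors are copies of $Q/Qv_g$ and $Q/Qv_h$. By Lemma \ref{basis}(ii), these factors belong to $\cT_{\mu}(L)$. Then so does $Q/Qv_{h \zeta}^l$, and the same lemma shows that $L$ is free over $k[v_{h \zeta}]$. We may now repeat the argument with $(h, h \zeta )$ in place of $(g,h)$, and so on.
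\end{proof}

Suppose that $n$ is invertible in $k$. Let $\mu \in k^c$ be a nonzero point whose nonzero coordinates have the indices $i_1 < \cdots < i_s$, and choose $\lambda \in F^{-1}( \mu )$. For $h = (h_1, \dots, h_{s-1}) \in U^{s-1}$, let $\lambda (h)$ be the point of $F^{-1}( \mu )$ with
$$\lambda (h)_{i_r} = h_1 \cdots h_{r-1} \lambda_{i_r}, \qquad 1 \le r \le s.$$
The $n^{s-1}$ lines $\ell_{\lambda (h)}$ are distinct, and their union is $F^{-1}( \ell_{\mu} )$.

\begin{theorem}\label{fibres}
Let $A$ be any quantum complete intersection, and $M$ a nonzero finitely generated $A$-module.
\begin{enumerate}
\item[(i)] If $\Char k$ divides $n$, then $\V^r_A(M) = F^{-1} ( \V_S(M) )$.
\item[(ii)] Suppose that $n$ is invertible in $k$, and let $\mu \in \V_S(M)$ have exactly $s \ge 1$ nonzero coordinates. Then $\V^r_A(M)$ contains at least $(n-1)^{s-1}$ of the $n^{s-1}$ lines in $F^{-1}( \ell_{\mu} )$. Moreover, for any two-element subsets $U_1, \dots, U_{s-1}$ of $U$, it contains $\lambda (h)$ for some $h \in U_1 \times \cdots \times U_{s-1}$.
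\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $n/n' \ge 2$. For $1 \le j < n$, the operator $u^{n'}$ on $k[u]/(u^j)$ has a Jordan block of size $\max \{ 1, \lfloor j/n' \rfloor \}$, which is less than $n/n'$. A $k[u]/(u^n)$-module is therefore free if and only if it is free over the subalgebra generated by $u^{n'}$. As $n/n'$ is a power of the characteristic, $\lambda_i^n$ determines $\lambda_i^{n'}$. By (\ref{power}), the element $u_{\lambda}^{n'}$ thus depends only on $F( \lambda )$. Hence $\V^r_A(M)$ is a union of fibres of $F$, and we may apply Theorem \ref{mainthm}.

(ii) The set $\Delta = \{ h \in U^{s-1} \mid \lambda (h) \in \V^r_A(M) \}$ is nonempty by Theorem \ref{mainthm}. By a \emph{row} we mean a subset of $U^{s-1}$ obtained by fixing all the coordinates but one. Lemma \ref{twopoints}, applied to $\widetilde{M}$, shows that a row which meets $\Delta$ has at most one point outside $\Delta$. We prove by induction on $s$ that any nonempty subset $\Delta$ with this property has at least $(n-1)^{s-1}$ elements and meets $U_1 \times \cdots \times U_{s-1}$. This is clear for $s=1$. For $s>1$, divide $\Delta$ into $n$ slices according to the last coordinate. Each slice is a subset of $U^{s-2}$ with the same property, and at most one of them is empty. So at least $n-1$ slices are nonempty, one of which corresponds to an element of $U_{s-1}$. Both claims follow.
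\end{proof}

To show that the bound is sharp, we compute the rank varieties of some cyclic modules. For the rest of the paper, we assume that $A = A^c_q$, where the exponent $a$ is invertible in $k$ and $q$ is a primitive $a$th root of unity. Thus $A = \La$, $n=a$, $\zeta = q$ and $\widetilde{M} = M$.

\begin{proposition}\label{cyclic}
Let $\lambda \in k^c$ be a point all of whose coordinates are nonzero. Then $\V^r_A ( A/Au_{\lambda} )$ is the union of the $(a-1)^{c-1}$ lines $\ell_{\lambda (h)}$ with $h \in ( U \setminus \{ q^{-1} \} )^{c-1}$.
\end{proposition}

\begin{proof}
Put $M = A/Au_{\lambda}$. Let $\nu$ be a nonzero point of $\V^r_A(M)$, and write $\nu_i = b_i \lambda_i$. Fix $r$ with $1 \le r < c$, and put $x = \lambda_r x_r$ and $y = \lambda_{r+1} x_{r+1}$. Let $\Gamma$ be the subalgebra of $A$ generated by $x+y$ and the $x_l$ with $l \neq r,r+1$. These $c-1$ generators commute up to nonzero scalars, and their $a$th powers vanish. Hence $\Gamma$ is local, of dimension at most $a^{c-1}$, and it contains $u_{\lambda}$. If $\mathfrak{r}$ is its radical, then
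$$A \mathfrak{r} = A(x+y) + \sum_{l \neq r,r+1} Ax_l.$$
The $A$-module $A/A \mathfrak{r}$ is annihilated by these $x_l$, and is spanned by the images $e_0, \dots, e_{a-1}$ of $1, x, \dots, x^{a-1}$. Since $yx^i = q^{-i}x^iy$, we have
$$u_{\nu} e_i = ( b_r - q^{-i} b_{r+1} ) e_{i+1}, \qquad 0 \le i \le a-2.$$

Suppose that all these coefficients are nonzero. By Nakayama's lemma, the elements $1, u_{\nu}, \dots, u_{\nu}^{a-1}$ then generate $A$ as a right $\Gamma$-module. Comparing dimensions, we see that multiplication $k[u_{\nu}] \otimes \Gamma \to A$ is an isomorphism of $k[u_{\nu}]$-$\Gamma$-bimodules. But then $M \simeq k[u_{\nu}] \otimes \Gamma / \Gamma u_{\lambda}$ is free over $k[u_{\nu}]$, a contradiction. Hence, for every $r$, there is an $i$ with $0 \le i \le a-2$ and $b_{r+1} = q^i b_r$. This means that $\nu$ lies on one of the lines in the statement.

On the other hand, the generator of $M$ is annihilated by $u_{\lambda}$, and does not lie in $u_{\lambda}M$. Thus $M$ is not free over $k[u_{\lambda}]$, and $F( \lambda ) \in \V_S(M)$. By Theorem \ref{fibres}, the rank variety contains at least $(a-1)^{c-1}$ lines, so it contains all those in the statement.
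\end{proof}

Given any nonzero point $\mu$, we may apply this result to the algebra $A/(x_i \mid \mu_i = 0)$ and regard the resulting module as an $A$-module. This shows that the bound in Theorem \ref{fibres}(ii) is attained for every $\mu$. In addition, Proposition \ref{cyclic} and Corollary \ref{hochschild} give the following.

\begin{corollary}\label{notiso}
Suppose that $a \ge 3$ and $c \ge 2$, and let $M = A/A(x_1 + \cdots + x_c)$. Then $\V_{\HH^{2*}(A)}(M)$ is a single line, whereas $\V^r_A(M)$ consists of $(a-1)^{c-1}$ lines. In particular, these varieties are not isomorphic.
\end{corollary}

This contradicts \cite[Corollary 3.7]{BE2}, but does not affect the main theorem of that paper or its consequences for complexity and periodicity. With two generators, we can list all the rank varieties.

\begin{corollary}\label{realization}
Suppose that $c=2$. A nonempty closed cone in $k^2$ is the rank variety of a finitely generated $A$-module if and only if, for every $\mu \in (k^{\times})^2$, it contains $0$, $a-1$ or $a$ of the $a$ lines in $F^{-1}( \ell_{\mu} )$.
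\end{corollary}

\begin{proof}
The condition is necessary by Theorems \ref{mainthm} and \ref{fibres}. Conversely, the modules $A$, $k$, $A/Ax_1$ and $A/Ax_2$ realize the origin, the plane and the two axes. By Proposition \ref{cyclic}, any $a-1$ lines in $F^{-1}( \ell_{\mu} )$ form the rank variety of a module $A/Au_{\lambda}$. Every cone satisfying the condition is a finite union of these sets, and is realized by the corresponding direct sum.
\end{proof}

Finally, when the commutators are roots of unity, the vanishing of cohomology is known to be symmetric for $\ZZ^c$-graded modules, and for all modules if the algebra is symmetric (cf.\ \cite{Bergh} and \cite{FMP}). Our last result shows that some such hypothesis is needed.

\begin{corollary}\label{asymmetry}
Suppose that $c=2$ and $a \ge 3$, and put $M = A/A(x_1 + q^{-1}x_2)$ and $N = A/A(x_1+x_2)$. Then $\Ext_A^i(M,N) = 0$ and $\Ext_A^i(N,M) \neq 0$ for all $i>0$.
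\end{corollary}

\begin{proof}
By Lemma \ref{basis}(i), there is an isomorphism $\Ext_A^i ( A/Au_{\lambda}, - ) \simeq \Ext^i_{k[u_{\lambda}]}(k,-)$ for every nonzero $\lambda$. By Proposition \ref{cyclic}, the module $N$ is free over $k[x_1+q^{-1}x_2]$. Since $q \neq q^{-1}$, the same result shows that $M$ is not free over $k[x_1+x_2]$.
\end{proof}

\end{document}
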